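\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title[Singular constant mean curvature hypersurfaces]{Which singular constant mean curvature hypersurfaces are area minimizing in small $L^1$ neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\sc Abstract.-} We prove that a constant-mean-curvature hypersurface with arbitrary singularities, in a closed manifold of any dimension, minimizes area for fixed volume in a small $L^1$ neighborhood, with quadratic growth, if and only if it minimizes near its singular set and has positive second variation along variations left free at the singularities. An example shows that the classical second variation is not enough.}

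\section{Introduction}

Morgan and Ros \cite{MR}, building on White \cite{W} and Grosse-Brauckmann \cite{G}, showed that in a closed manifold of dimension $n\le7$ a smooth, strictly stable, constant-mean-curvature hypersurface $S_0$ has less area than every other hypersurface $S$ which encloses the same volume and is close to it in $L^1$. For smooth $S_0$, results of this kind are now known in all dimensions, with the sharp estimate
\begin{equation}\label{quad}
A(S)-A(S_0)\ge c\,\|S-S_0\|_{L^1}^2 ;
\end{equation}
see Acerbi, Fusco and Morini \cite{AFM}, Chodosh, Engelstein and Spolaor \cite{CES} and, without volume constraint, \cite{DM,IM}.

For $n\ge8$, however, isoperimetric hypersurfaces may be singular. Minimality in a tubular neighborhood has been proved for isolated singularities whose tangent cones have smooth links and are strictly minimizing: by Smale \cite{Sm} and Wang \cite{Wa1} for minimal hypersurfaces, and by Marshall-Stevens and Niu \cite{MN} for constant mean curvature. In \cite{Sm,MN} the cones are also strictly stable. Niu \cite{N} proved \eqref{quad} for every area-minimizing cone in a Euclidean ball.

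We characterize the hypersurfaces which satisfy \eqref{quad}, with no hypothesis on the dimension, the structure of the singular set, or the tangent cones. By Theorem \ref{main}, \eqref{quad} holds for fixed volume in an $L^1$ neighborhood if and only if
\begin{itemize}
\item[(A)] $S_0$ minimizes area for fixed volume near its singular set, and
\item[(B)] $S_0$ has positive second variation for fixed volume along all \emph{free} variations, those which are graphs away from the singular set and unrestricted near it.
\end{itemize}
For smooth $S_0$, (A) is empty and (B) is the hypothesis of \cite{MR}. The proof uses penalized minimizers, as in \cite{W,CL,AFM}. The main step is to show that the volume between $S_0$ and a good competitor cannot concentrate at the singular set.

One would like to test (B) only on variations supported in the regular part. This turns out to be false. Theorem \ref{example} gives, in every large dimension, a minimal hypersurface with two singular points which satisfies (A) and the weighted strict stability inequality of \cite{Sm,MN}, and yet minimizes area for fixed volume in no $L^1$ neighborhood and in no tubular neighborhood. Its tangent cones are $\bC\times\R$, with $\bC$ strictly stable and strictly minimizing. It is built from small copies of complete minimal hypersurfaces strung along a line, as are the examples of Simon \cite{Si2} and Sz\'ekelyhidi \cite{Sz}; see also \cite{HaS}.

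For background on sets of finite perimeter see Maggi \cite{Ma}.

\section{The proof}

Let $M$ be a smooth closed connected Riemannian manifold of dimension $n\ge2$. A \emph{constant-mean-curvature hypersurface with singular set $Z$} is a set $S_0=\Sigma\cup Z=\overline\Sigma$ of the following kind. The set $Z$ is compact and $\mathcal H^{n-1}(Z)=0$. The hypersurface $\Sigma$ is smooth, of finite area, and properly embedded in $M\setminus Z$. It has a unit normal $\nu$, constant mean curvature $H=\diver\nu$, and compact, possibly empty, boundary. Near each point of $Z$ it bounds a region with outer normal $\nu$. Every isoperimetric hypersurface is of this kind. We write $L=\Delta+|II|^2+\mathrm{Ric}(\nu,\nu)$ for the Jacobi operator and $Q(u)=-\int uLu$ for its quadratic form.

The hypersurfaces homologous to $S_0$ are $S_f=S_0+\partial f$, where $f$ is an integer-valued $BV$ function. The area $A(S_f)$ is the total variation of $\nu\,\mathcal H^{n-1}|_\Sigma-Df$. Fixed volume means $\int f=0$, and the $L^1$ distance to $S_0$ is $\|f\|=\int|f|$. Put
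\[
J(f)=A(S_f)-A(S_0)-H\textstyle\int f .
\]

A \emph{free variation} with velocity $u$ consists of numbers $t_i\downarrow0$ and functions $f_i$ with $\|f_i\|\to0$ such that, on each compact subset of $M\setminus Z$, $S_{f_i}$ is eventually the normal graph of $t_iu_i$, where $u_i=0$ on $\partial\Sigma$ and $u_i\to u$ in $C^1_{loc}(\Sigma)$. Our two conditions are:
\begin{itemize}
\item[(A)] There is a neighborhood $U$ of $Z$ such that $J(f)\ge0$ whenever $f$ is supported in $U$ and $\int f=0$.
\item[(B)] $\liminf J(f_i)/t_i^2>0$ for every free variation with $\int f_i=0$ and $u\not\equiv0$.
\end{itemize}

We use the standard density estimates, compactness and regularity for almost minimizers \cite{Ma,A,DS}, in particular in the following form. Call a sequence with $\|f_i\|\to0$ \emph{almost critical of size} $t_i>0$ if, for some $C$, we have $\|f_i\|\le Ct_i$, the mean curvature of $S_{f_i}$ differs from $H$ by at most $Ct_i$, and
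\[
J(f_i)\le J(g)+C\|g-f_i\|\qquad\text{whenever }\|g-f_i\|\le1 .
\]
Then on compact subsets of $M\setminus Z$, up to the boundary, $S_{f_i}$ is eventually the graph of a function $t_iu_i$ tending to $0$ in $C^{1,\alpha}$. The difference of the two mean curvature equations is a linear elliptic equation for $u_i$ with bounded right-hand side. So a subsequence of $u_i$ converges in $C^1_{loc}$ to some $u$, and $\int_\Sigma|u|\le\limsup\|f_i\|/t_i$.

We also use two results of Bombieri and Giusti \cite{BG}; see also \cite{Si1} and \cite[Cor.~3.5]{Wa2}. The regular part of an area-minimizing boundary in $\R^n$ is connected, and a nonnegative superharmonic function on it is integrable over bounded sets.

\begin{proposition}\label{lower}
If {\rm(A)} holds, there are $\Lambda,C_0>0$ such that $J(f)\ge-\Lambda\|f\|$ and $J(f)\ge-C_0\|f\|^2$ for all $f$.
\end{proposition}

\begin{proof}
Choose a neighborhood $U_1\subset U$ of $Z$ whose closure misses some patch of $\Sigma\cap U$ (take $U_1$ empty if $Z$ is). Restoring volume by a graph over this patch, we get from (A)
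\begin{equation}\label{near}
J(f)\ge-C\|f\|^2\quad\text{if $f$ is supported in $U_1$ and $\|f\|$ is small.}
\end{equation}
Given any $f$, the coarea formula provides a set $D=\{\dist(\cdot,Z)<r\}$ compactly contained in $U_1$, with $r$ bounded below, such that $J(f)\ge J(f1_D)+J(f1_{M\setminus D})-C\|f\|$. Let $X$ be a smooth vector field with $|X|\le1$, equal to $\nu$ on $\Sigma$ outside a smaller neighborhood of $Z$. Then $J(f1_{M\setminus D})\ge\int_{M\setminus D}f(\diver X-H)$. With \eqref{near} this proves the first inequality for small $\|f\|$. For other $f$ it follows from $A(S_f)\ge0$.

Suppose that the second inequality fails for every $C_0$. Then a minimizer $f_i$ of $J(f)+i\|f\|^2$ gives a negative value, and so $0<t_i:=i\|f_i\|\le\Lambda$. If $\|g\|\le3\Lambda/i$, minimality gives $J(f_i)\le J(g)+4\Lambda\|g-f_i\|$. Otherwise $\|g\|\le2\|g-f_i\|$, and the same bound follows from $J(f_i)<0\le J(g)+\Lambda\|g\|$. Hence $f_i$ is almost critical of size $t_i$. As $\|f_i\|/t_i\to0$, we have $u_i\to0$ in $C^1_{loc}$.

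Where $u_i>0$, the graph is smooth with mean curvature $H-2t_i$. Suppose $u_i(x)>0$, with $x$ in a fixed compact subset of $\Sigma$ and $i$ large. Then $u_i-\eps\dist(\cdot,x)^2$ has a positive interior maximum near $x$. There the mean curvature is at least $H-(C\eps+o(1))t_i$, which is impossible for small $\eps$. Negative values are excluded in the same way. So $f_i$ is supported in $U_1$ for large $i$, contradicting \eqref{near}.
\end{proof}

\begin{proposition}\label{conc}
If {\rm(A)} holds, then for each $\eps>0$ there is a neighborhood $W$ of $Z$ such that, whenever $\|f\|$ is small enough,
\begin{equation}\label{key}
\Big(\int_W|f|\Big)^2\le\eps\big(J(f)+2C_0\|f\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $f=f^+-f^-$. Then
\begin{equation}\label{split}
J(f)\ge J(f^+)+J(-f^-).
\end{equation}
Indeed area is additive off $\Sigma$. On $\Sigma$ the jumps of $f^+$ and $-f^-$ have the same sign, and $|1+j|-1$ is a convex function of the jump $j$ vanishing at $0$. So it suffices to prove \eqref{key} for functions of one sign and, reversing $\nu$ if necessary, for nonnegative ones.

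For $t>0$ let $f$ minimize $J(f)+2C_0\|f\|^2-t\int_Wf$. By \eqref{split} and Proposition \ref{lower}, $f\ge0$ and $\|f\|\le t/C_0$. We will show that $\int_Wf\le\eps t$ if $W$ and $t$ are small. The minimum is then at least $-\eps t^2$, that is,
\[
t\int_Wg\le J(g)+2C_0\|g\|^2+\eps t^2\quad\text{for all }g .
\]
The choice $t=\int_Wg/2\eps$ gives \eqref{key} for $g\ge0$, with $4\eps$ in place of $\eps$.

It is therefore enough to prove the following: if $f_i\ge0$ is almost critical of size $t_i\to0$, with $u_i\to u$, and $Z_\eta$ is the $\eta$-neighborhood of $Z$, then
\begin{equation}\label{noconc}
\lim_{\eta\to0}\limsup_{i\to\infty}\frac1{t_i}\int_{Z_\eta}f_i=0 .
\end{equation}

Near a point of $Z$ write $S_0=\partial E$. By Proposition \ref{lower}, $E$ is an almost minimizer. So are the sets $\{1_E+f_i\ge l\}$, and for $l\ge2$ they are eventually empty near the point, by the density estimates. Thus locally $S_{f_i}=\partial F_i$ with $F_i\supset E$.

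For a ball $B=B_r(x)$ with $x\in S_0$, let $m_i(B)$ be $t_i$ plus the smallest median of the function $\dist(\cdot,\partial F_i)$ on $S_0\cap B$. We claim that there are $r_0$ and $K$ such that, for large $i$,
\begin{equation}\label{harnack}
\int_Bf_i\le Kr^{n-1}m_i(B)\quad\text{whenever }\dist(x,Z)+2r\le r_0 .
\end{equation}
For each $i$ the best constant is finite, since $m_i\ge t_i$. If the claim fails, then along a subsequence the best constants $K_i$ for some radii $r_{0,i}\to0$ tend to infinity. Choose balls $B^i$, of radii $r_i$, which require a constant at least $K_i/2$, and rescale them to the unit ball $B_1$. Note that $\mu_i:=m_i(B^i)/r_i\le C/K_i\to0$.

The rescaled sets subconverge to minimizers $E_\infty\subset F_\infty$ in $\R^n$. Since $\mu_i\to0$, their boundaries share a set of positive area. They coincide by the strong maximum principle at a common regular point, analyticity, and the connectedness of the regular parts. So near compact subsets of the regular part, $\partial F_i$ is a graph over the rescaled $S_0$. Its height is nonnegative, is at most $C\mu_i$ somewhere in a fixed such subset, and solves a linear elliptic equation with right-hand side $O(t_ir_i)=o(\mu_i)$. By Harnack's inequality the heights divided by $\mu_i$ subconverge to a Jacobi field $w\ge0$. It is superharmonic, hence integrable over bounded sets.

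Let $Y$ be the singular set of $\partial E_\infty$ in $\overline{B_1}$. Take a maximal $\eta$-separated subset of $Y$, and balls $B^{i,l}$ of radius $2\eta$, centered on the rescaled $S_0$, whose centers converge to its points. These balls cover a neighborhood of $Y$, have bounded overlap, and are admissible in \eqref{harnack} if $\eta<1/8$. By Chebyshev's inequality and the density estimates,
\[
\limsup_{i\to\infty}\sum_l\eta^{n-1}\frac{m_i(B^{i,l})}{m_i(B^i)}\le C\int_{\partial E_\infty\cap Y_{3\eta}}(1+w).
\]
In the rest of $B_1$ the volume between the two hypersurfaces is at most $C_\eta\mu_i$. Applying \eqref{harnack} with constant $K_i$ to the small balls, we find
\[
\frac{K_i}2\le C_\eta+K_i\Big(C\int_{\partial E_\infty\cap Y_{3\eta}}(1+w)+o(1)\Big).
\]
For small $\eta$ this contradicts $K_i\to\infty$, and \eqref{harnack} follows.

Finally apply the same covering to $Z$ itself, without rescaling. By \eqref{harnack}, the upper limit in \eqref{noconc} is at most $CK\int_{\Sigma\cap Z_{C\eta}}(1+u)$. This tends to $0$ because $u\in L^1(\Sigma)$.
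\end{proof}

We come to the main result.

\begin{theorem}\label{main}
In a smooth closed Riemannian manifold of any dimension, let $S_0$ be a constant-mean-curvature hypersurface with singular set $Z$, possibly with boundary. There are $c,\delta>0$ such that
\[
A(S)\ge A(S_0)+c\,\|S-S_0\|_{L^1}^2
\]
for all homologous $S$ enclosing the same volume with $\|S-S_0\|_{L^1}<\delta$, if and only if {\rm(A)} and {\rm(B)} hold.
\end{theorem}

\begin{proof}
Assume the inequality. A free variation with $u\not\equiv0$ has $\liminf\|f_i\|/t_i>0$, which gives (B). If $f$ is supported in a small neighborhood $U$ of $Z$ and $A(S_f)<A(S_0)$, the Sobolev inequality gives $\|f\|\le C|U|^{1/n}A(S_0)<\delta$. This gives (A).

Conversely, assume (A) and (B), and suppose there are $g_i$ with $\int g_i=0$, $0<t_i=\|g_i\|\to0$ and $J(g_i)\le o(t_i^2)$. For a constant $\Lambda_1$ to be chosen, let $f_i$ minimize
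\[
J(f)+\Lambda_1t_i\Big|\int f\Big|+2C_0(\|f\|-t_i)^2 .
\]
The minimum exists by Proposition \ref{lower} and is at most $o(t_i^2)$. Hence $J(f_i)\le o(t_i^2)$ and $2(\|f_i\|-t_i)^2-\|f_i\|^2\le o(t_i^2)$, so that $t_i/2\le\|f_i\|\le4t_i$. The sequence is almost critical of size $t_i$. A subsequence is therefore a free variation, with $\int|u|\le4$.

Suppose $\int f_i\ne0$ for infinitely many $i$. Then the mean curvature of $S_{f_i}$ is within $12C_0t_i$ of one of the constants $H\pm\Lambda_1t_i$. Testing with a fixed bump function $\varphi\ge0$ in the interior of $\Sigma$ gives
\[
(\Lambda_1-12C_0)\int\varphi\le\Big|\int uL\varphi\Big|\le4\sup|L\varphi| .
\]
Choose $\Lambda_1$ so that this is false. Then $\int f_i=0$ for large $i$.

By Proposition \ref{conc} there is a neighborhood $W$ of $Z$ with $\int_W|f_i|\le t_i/4$ for large $i$. So $\int_{M\setminus W}|f_i|\ge t_i/4$ and $u\not\equiv0$. This contradicts (B).
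\end{proof}

\begin{remark}\label{free}
The proof with $\Lambda_1=0$ gives a version without volume constraint. If (A) holds and $\liminf J(f_i)/t_i^2>0$ for every free variation with $u\not\equiv0$, then $J(f)\ge c\|f\|^2$ whenever $\|f\|$ is small.
\end{remark}

\begin{remark}
If $Z$ is empty, then $J(f_i)/t_i^2\to Q(u)/2$, so Theorem \ref{main} contains the theorem of \cite{MR}. Smooth variations show that the exponent $2$ is optimal.
\end{remark}

\section{The example}

Write $x=(x',x_3,y)\in\R^m=\R^2\times\R\times\R^{k+1}$ and $R=|x|$. Invariance refers to the group $G=O(2)\times O(1)\times O(k+1)$. The following picture motivates the construction but is not used in the proofs. For large $k$, invariant minimal hypersurfaces resemble mean curvature flows in $\R^3$ with time $-|y|^2/2k$, as in Ilmanen's elliptic regularization \cite{I1}. A thin torus collapses to a circle, while a fat one closes its hole. Minimizers can pass from one behavior to the other only by a jump, which the classical second variation does not detect. Near quadratic cones there are no such jumps \cite{NS}.

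Put $\xi=\sqrt k\,|x'|/|y|$, $\eta=\sqrt k\,x_3/|y|$ and $\eps=1/k$. A curve in the half-plane $\xi>0$, with unit tangent $(\cos\vartheta,\sin\vartheta)$, generates a minimal cone exactly when
\begin{equation}\label{ode}
\dot\vartheta=\omega\big[(\xi-\xi^{-1})\sin\vartheta-\eta\cos\vartheta\big],\qquad
\omega=\frac{1+\eps(\xi\sin\vartheta-\eta\cos\vartheta)^2}{1+\eps(\xi^2+\eta^2)} .
\end{equation}
An \emph{arch} is a solution which leaves a point $(a,0)$ vertically and is the graph of a smooth function $h>0$ on $(a,b)$ with $h(b)=0$. It is \emph{closed} if it also ends vertically. A closed arch and its reflection generate a cone with smooth link $S^1\times S^1\times S^k$. Such links appear in \cite{CS,FT}. We need bounds uniform in $k$, so we repeat Angenent's shooting argument \cite{An}, and then use a calibration in the manner of Lawlor \cite{L}.

Recall from \cite{HS} that a cone $\bC\subset\R^m$ is \emph{strictly minimizing} if each competitor to $\bC\cap B_1$ which misses $B_r$ has area larger by at least $cr^{m-1}$. It is \emph{strictly stable} if $Q(v)\ge c\int v^2R^{-2}$.

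\begin{proposition}\label{cone}
For large $k$ there is a unique closed arch with least $b$. The cone $\bC$ it generates is strictly stable and strictly minimizing.
\end{proposition}

\begin{proof}
We allow $\eps=0$. When $\eps>0$ we consider only arches with $b$ below a fixed bound, and take $\eps$ so small that $1/2\le\omega\le1$ on their part with $\eta\le3$. The lines $\xi=1$ and $\eta=0$ are solutions.

\emph{Arches are concave.} The function $g=(\xi-\xi^{-1})h'-h$ has the sign of $h''$. It is negative at critical points of $h$, so there is just one, $\xi_0$. At a zero of $g$ we have $g'=h'/\xi^2$, which rules out a first zero on either side of $\xi_0$. This, and uniqueness of the solution $\xi=1$, give $\dot\vartheta<0$ on the whole arch, endpoints included. In particular $a<1$.

\emph{Arches have height less than $3$.} Regard $v=|\xi-1|$ as a function of $\eta$, on the left branch if $\xi_0\le1$ and on the right branch otherwise. Then $v>0$, $v'\le0$, and \eqref{ode} gives $v''\le-v/2$. So the height is at most $\pi/\sqrt2$.

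\emph{Small $a$.} While $\xi\le1/2$ and $\eta\ge0$, \eqref{ode} gives $\sin\vartheta\le(a/\xi)^{3/8}$, and also $d(\sin\vartheta)/d\xi\ge-\eta$ where $\vartheta\le0$. So as $a\to0$ the solution, up to its return to $\eta=0$, approaches that line in $C^1$ on compact subsets of $\xi>0$, and a return at bounded $\xi$ occurs at a small angle. Thus closed arches with $b$ bounded have $a$ bounded below. For $\eps=0$ and small $a$ the solution does return at bounded $\xi$. Otherwise $h/h(1)$ would subconverge to a positive solution of $(\xi e^{-\xi^2/2}h')'=-\xi e^{-\xi^2/2}h$ on $(0,\infty)$. This would be a positive, strictly concave function of the variable $\int_1^\xi r^{-1}e^{r^2/2}dr$, which ranges over all of $\R$.

\emph{Shooting.} By these bounds, a limit of arches with $a$ bounded below and $b$ bounded above is an arch. For $\eps=0$ the second bound follows from the first. Otherwise a limit would be a bounded, positive, concave graph over a half-line, so that $\xi h'\to0$ and $h''\to-h(\infty)<0$, which is absurd. Hence for $\eps=0$ and small $a_0$ there is a maximal interval $[a_0,a_1]\subset(0,1)$ of values of $a$ which give arches. The angle $\Theta$ of first return to $\eta=0$ is continuous in $(a,\eps)$ near $[a_0,a_1]\times\{0\}$. As $\dot\vartheta<0$, these solutions are arches exactly when $\Theta\ge-\pi/2$. Now $\Theta(a_0,0)>-\pi/2$, while $\Theta(a_2,0)<-\pi/2$ for some $a_2$ slightly larger than $a_1$. So for every small $\eps$ there is a closed arch with $b$ at most a fixed $b_0$. The closed arches with $b\le b_0$ and $0\le\eps\le\eps_0$ form a compact family. For each $\eps$ one of them has least $b$, and $b$ determines it.

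\emph{Strictness.} By this compactness the link has normal injectivity radius at least $c/\sqrt k$. Two of its principal curvatures are $O(\sqrt k)$ and the others are $O(1/\sqrt k)$. So $R^2|II|^2\le Cm<(m-3)^2/4$, and Hardy's inequality gives strict stability. Let $d$ be the signed distance to the link in the sphere and $p=(m-1)/2$. For $|d|\le\pi/2p$ the Riccati equation gives $|\Delta d|\le Cm|d|$. Let $\alpha$ be $pd$ truncated to $[-\pi/2,\pi/2]$. The unit field $X=\sin\alpha\,\partial_R+\cos\alpha\,\nabla d$ is normal to $\bC$, and
\[
R\diver X=p\sin\alpha+\cos\alpha\,\Delta d=p\sin\alpha+O(|\alpha|)
\]
where $|\alpha|<\pi/2$, while $R\diver X=\pm(m-1)$ elsewhere. So $\diver X$ has the sign of $d$. If $\bC=\partial\bE$, a competitor $\partial F$ therefore has excess area at least $\int_{F\triangle\bE}|\diver X|$. This is at least $cr^{m-1}$ if $\partial F$ misses $B_r$.
\end{proof}

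Fix such a $k$. From now on $a,b$ refer to this arch, and $\bE$ is the cone over the inside of the doubled arch. Let $\phi_1>0$ and $\phi_2$ be the first two invariant eigenfunctions of $\Delta+|II|^2$ on the link. Each invariant eigenfunction $\phi_j$ gives Jacobi fields $R^{\gamma_j}\phi_j$ and $R^{\gamma_j^-}\phi_j$, with $\gamma_j+\gamma_j^-=3-m$. We call these exponents \emph{indicial}. With $\gamma_0=(3-m)/2$,
\[
\gamma_1^-<\gamma_0<\gamma_1<\gamma_2<0 .
\]
For the last inequality, note that $v=\nu\cdot y/|y|$ satisfies $Lv=k|y|^{-2}v$ and changes sign. Its positive and negative parts show that $\Delta+|II|^2$ is positive on a two-dimensional invariant space. By Sturm's theorem $\phi_2$ has exactly one zero on the arch, which is simple and interior.

By Hardt and Simon \cite[Thms.~2.1, 3.2]{HS}, each side of $\bC$ is foliated by the dilates of a smooth minimizing radial graph. It is unique up to dilation, hence invariant, and near infinity it is the graph over $\bC$ of a function asymptotic to a nonzero multiple of $R^{\gamma_1}\phi_1$. Let $N_0$ be a leaf in $\bE$. Let $\ell$ be a continuous function whose level sets are the leaves and $\bC$, negative in $\bE$ and positive outside $\overline\bE$.

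Call an invariant, properly embedded minimal hypersurface $N=\partial E$ \emph{admissible} if it is equivariantly diffeomorphic to $N_0$ and, near infinity, is the graph over $\bC$ of a function $u$ with all $(R\nabla)^iu$ bounded. Here $E$ is the side asymptotic to $\bE$. Then $\overline E$ misses $\{x'=0\}$ and $\{y=0\}$, and $N/G$ is a closed half-plane with boundary $\{x_3=0\}$.

Let $C_\beta$ be the space of invariant functions on $N$ which are $O(R^\beta)$ in the scaled $C^{2,1/2}$ norm, and let $C_\beta'$ be the same with $C^{0,1/2}$. By \cite{LM}, $L:C_\beta\to C'_{\beta-2}$ is Fredholm for nonindicial $\beta$. Its kernel does not change between indicial exponents, and its cokernel is dual to the kernel in $C_{3-m-\beta}$. The index is $0$ for $\gamma_1^-<\beta<\gamma_1$ and $1$ for $\gamma_1<\beta<\gamma_2$. We record two more facts.

\begin{itemize}
\item[(F1)] A positive solution near infinity of an equation asymptotic to the Jacobi equation of $\bC$ eventually lies between $R^{\gamma_1^--\eps}$ and $R^{\gamma_1+\eps}$, for each $\eps>0$. Indeed, by Harnack's inequality its normalized blow-downs are positive Jacobi fields on $\bC$, and by separation of variables these are $(c_1R^{\gamma_1}+c_2R^{\gamma_1^-})\phi_1$ with $c_1,c_2\ge0$.
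\item[(F2)] Let $N$ be stable. Then a Jacobi field has no bounded nodal domain, and a supersolution which is positive near infinity is positive. Also $Q\ge0$ extends to $C_\beta$ for $\beta<\gamma_0$. A nonzero $v$ in this space with $Q(v)=0$ is a Jacobi field of one sign, since $Q(|v|)=0$ too. With (F1), this shows that $L$ is onto for every nonindicial $\beta>\gamma_1$.
\end{itemize}

\begin{proposition}\label{path}
There are equivariant embeddings $\Psi_t:N_0\to\R^m$, $0\le t\le1$, with $\Psi_0$ the inclusion and all $(R\nabla)^i\partial_t^j(\Psi_t-\Psi_0)$ bounded, such that each image $N_t$ is admissible, $N_1$ is not area minimizing, and
\begin{equation}\label{hardy}
Q_{N_t}(v)\ge\mu(t)\int_{N_t}v^2R^{-2},\qquad \mu(t)=c\dist(t,T_0)^{q_0},
\end{equation}
for all compactly supported $v$. Here $T_0\subset(0,1]$ is finite and nonempty, and $c,q_0>0$.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$, and put $\beta_-=\gamma_1^-+\eps$ and $\beta_+=\gamma_1-\eps$. Call $N$ \emph{nondegenerate} if $L$ is invertible on $C_{\beta_-}$. If $N$ is also stable, then $w=-L^{-1}(R^{\beta_--2})$ is positive, as one sees by testing with $w^-$. Hence
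\begin{equation}\label{inv}
Q(v)\ge\int\frac{-Lw}{w}\,v^2\ge\frac{c}{\|L^{-1}\|}\int v^2R^{-2}.
\end{equation}

\emph{Step 1: the first arc.} The leaf $N_0$ has the positive Jacobi field $|x\cdot\nu|$, comparable to $R^{\gamma_1}$. So it is stable and, by the maximum principle, nondegenerate. As $L$ is onto for the weight $\gamma_2-\eps$, the implicit function theorem deforms $N_0$, through admissible hypersurfaces, to an $N^*=\partial E^*$ which near infinity is the graph over $\bC$ of
\begin{equation}\label{asym}
\sigma_0R^{\gamma_2}\phi_2+O(R^{\gamma_2-\eps}).
\end{equation}
We choose the sign of $\sigma_0\ne0$ so that this displacement points out of $\bE$ at $\xi=a$ and into $\bE$ at $\xi=b$. By \eqref{inv}, the whole arc is stable and nondegenerate if $\sigma_0$ is small. If $N^*$ is not minimizing we are done, so suppose that it is.

\emph{Step 2: the local curve.} Let $N$ be admissible and minimizing. By (F2), the minimal graphs over $N$ which are small in $C_{\gamma_1+\eps}$ form a curve. We claim that it has an analytic parametrization $u_t$ with $\dot u_t>0$ for small $t\ge0$. These graphs then move outward and, having a positive Jacobi field, are stable.

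Let $\mathcal M$ be the Euler--Lagrange operator of the area of graphs, so that $D\mathcal M(0)=-L$. Fix an invariant bump function $\chi\ge0$, and an invariant $\zeta$ equal to $R^{\gamma_1}\phi_1$ near infinity and to $0$ on the support of $\chi$. We solve
\[
\mathcal M(v+\sigma\zeta)=\kappa\chi,\qquad\textstyle\int\chi v=t,\qquad(v,\kappa)\in C_{\beta_+}\times\R .
\]
The linearization in $(v,\kappa)$ has index $0$. An element of its kernel has $Q(v)=0=\int\chi v$, and so vanishes by (F2). Thus $v$ and $\kappa$ are analytic functions of $(t,\sigma)$ near $0$.

For $\sigma=0$ the same argument works in $C_{\beta_-}$. So the graph of $v(t,0)$ has finite area relative to $N$. This relative area is nonnegative because $N$ minimizes, and its derivative is $\kappa(t,0)$. By analyticity, $\kappa(t,0)\ge0$ for small $t\ge0$. Moreover $\partial_\sigma\kappa(0,0)<0$. Otherwise $\partial_\sigma v+\zeta$ would be a supersolution, positive near infinity and orthogonal to $\chi$, against (F2). Hence $\kappa=0$ defines an analytic function $\sigma(t)$ with $\sigma(0)=0$ which is nonnegative, and therefore nondecreasing, for small $t\ge0$. Put $u_t=v(t,\sigma(t))+\sigma(t)\zeta$.

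The Jacobi field $\dot u_0$ has $\int\chi\dot u_0=1$. By (F2) it is positive, whether $\dot\sigma(0)$ is positive or zero. So $\dot u_t>0$ on any given compact set for small $t$. Outside a fixed compact set, $w=R^{\gamma_1-\eps/2}\phi_1$ is a strict supersolution of the equation for $\dot u_t$, and $\liminf\dot u_t/w\ge0$ at infinity because $\dot\sigma\ge0$. The maximum principle proves the claim.

\emph{Step 3: confinement.} Let $N=\partial E$ be admissible and stable and satisfy \eqref{asym}. The Jacobi field $\nu_3$ vanishes on $\{x_3=0\}$. It is positive on $\{x_3>0\}$ near infinity, because $R\nu_3/x_3$ is smooth and positive on $\bC\setminus\{0\}$. By (F2) it is positive on all of $\{x_3>0\}$. So $E$ is \emph{vertically convex}: it meets each line in the $x_3$ direction in a symmetric interval, possibly empty.

We claim that $E\subset\{\xi\le b\}$. Neither $N\cap\{\ell>0\}$ nor $N\cap\{\ell<0\}$ has a bounded component, since there $N$ would touch a leaf from one side. By \eqref{asym}, each of these sets is therefore connected in the half-plane $N/G$. The boundary line of $N/G$ starts with $\xi<a$ and ends with $a<\xi<b$. If it reached $\xi>b$, it would contain four consecutive points at which $\ell$ has signs $+,-,+,-$. This contradicts the Jordan curve theorem. So $E\cap\{x_3=0\}\subset\{\xi\le b\}$, and vertical convexity gives the claim.

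\emph{Step 4: continuation.} Starting at $N^*$, follow the curves of Step 2 outward as long as they consist of minimizers. The regions increase to a minimizer $E'\supset E^*$. It is invariant and vertically convex, it lies in $\{\xi\le b\}$, and its interior misses $\{x'=0\}$. The same is true of its tangent cones at infinity, and at $0$ if $0\in\partial E'$.

The boundary of a minimizer with these properties is smooth where $y\ne0$, because the orbits there have dimension at least $m-4>m-8$. It has no point with $x'=0$ and $y\ne0$. At such a point the normal would be tangent to $\{x'=0\}$, so this subspace would enter the interior. Therefore its closure meets $\{x'=0\}\cup\{y=0\}$ only on the $x_3$-axis.

Let $\bE'$ be one of the tangent cones above. If its closure contained a nonzero point of the $x_3$-axis, a tangent cone there would be the product of that axis with an invariant minimizing cone in $\R^2\times\R^{k+1}$. The only candidates are $\{\xi<1\}$ and $\{\xi>1\}$. The first has points with $x'=0$ in its interior, and the second does not lie in $\{\xi\le b\}$. So $\bE'$ is generated by a smooth compact domain in the half-plane $\xi>0$. By vertical convexity and the strong maximum principle for $\nu_3$, its boundary consists of doubled closed arches, contained in $\{\xi\le b\}$. By Proposition \ref{cone}, $\bE'=\bE$.

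If $\overline{E'}$ met the $x_3$-axis, then $0\in\partial E'$ by vertical convexity. The densities at $0$ and at infinity would agree, and monotonicity would give $E'=\bE$. But $E^*\not\subset\bE$ by \eqref{asym}. So $N'=\partial E'$ is smooth and asymptotic to $\bC$. By (F1), its distance to $N^*$ is $O(R^{\gamma_1+\eps/2})$. The hypersurfaces of our curve are minimizers lying between $N^*$ and $N'$. By regularity they are eventually graphs over $N'$ tending to $0$ in $C_{\gamma_1+\eps}$. Hence $N'$ is admissible, and our curve ends inside the local curve of $N'$. As it cannot be continued through minimizers, Step 2 continues it through stable hypersurfaces to one which is not minimizing.

After $N^*$, the path is covered by finitely many overlapping analytic arcs, the first of which contains the nondegenerate $N^*$. Apply the analytic Fredholm theorem to each in turn. Only finitely many members are degenerate, and at these $L^{-1}$ has poles of finite order. Join the arcs at nondegenerate members, with a parameter which is stationary near the junctions. Then \eqref{inv} gives \eqref{hardy}, and elliptic estimates give the bounds on $\Psi_t$.
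\end{proof}

Next we string the $N_t$ along a line. The points of $\R^{m+1}$ are written $(x,z)$.

\begin{proposition}\label{model}
There is a ball $B$ about $0\in\R^{m+1}$ and, for each $\tau\in[0,1]^{\mathbb N}$, a smooth metric $g_\tau$ and a $g_\tau$-minimal hypersurface $\Sigma_\tau=\partial E_\tau$ in $B$, smooth except at $0$, where its tangent cone is $\bC\times\R$, with these properties.
\begin{itemize}
\item[(a)] The coordinate $\tau_j$ affects $g_\tau$ and $\Sigma_\tau$ only in $B_{2^{1-j}}\setminus B_{2^{-j}}$. The metric, the hypersurface (smoothly away from $0$) and its area are continuous in $\tau$ for the product topology.
\item[(b)] $Q(v)\ge c\int v^2/(|x|^2+z^2)$ for $v\in C_c^\infty(\Sigma_\tau\setminus\{0\})$, with $c>0$ independent of $\tau$.
\item[(c)] For $\tau=0$, $\Sigma_0$ minimizes area in a neighborhood of $0$.
\item[(d)] If $j$ is large and $\tau_j=1$, then $\Sigma_\tau$ does not minimize area in $B_{2^{1-j}}$.
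\end{itemize}
\end{proposition}

\begin{proof}
Let $\psi\ge0$ be smooth and supported in $[5/4,7/4]$, and let its only critical point in $\{\psi>0\}$ be a nondegenerate maximum $\psi(3/2)=1$. For small $z\ne0$ put
\[
s(z)=e^{-1/|z|},\qquad t(z)=\sum_j\tau_j\psi(2^jz).
\]
The slice of $\Sigma_\tau$ at height $z$ will be the normal graph of a function $u(\cdot,z)$ over $sN_{t(z)}$. We parametrize it by $p\in N_0$ and put $\rho=s|p|$. Then $\rho$ is comparable to $|x|$ and $\rho\ge cs$. All constants below are independent of $\tau$.

\emph{Construction.} Let the slices have mean curvature $H_z$ and normal velocity $V$, and let $D$ be the derivative in $z$ along their orthogonal trajectories. Their union has mean curvature $\mathcal F(u)/\sqrt{1+V^2}$, where
\[
\mathcal F(u)=H_z-D\arctan V .
\]
Let $\cO(l)$ be the class of invariant functions $w$ on $\{\rho\le4z^4\}$ such that
\[
|(|p|\nabla_p)^i\partial_z^jw|\le C|z|^{-q}s\rho^l
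\]
for all $i,j$, with $C$ and $q$ depending on $i,j$. Put $\cO(\infty)=\bigcap_l\cO(l)$. The operator $D$ preserves these classes. So does cutting off where $\rho$ is comparable to a power of $|z|$, and this changes a function only by an element of $\cO(\infty)$.

For $u=0$ we have $V=s'\Psi_t\cdot\nu+st'\dot\Psi_t\cdot\nu\in\cO(0)$, so $\mathcal F(0)\in\cO(0)$. If $u\in\cO(1)$ and $w\in\cO(l+2)$ with $l\ge-1$, then
\begin{equation}\label{newton}
\mathcal F(u+w)-\mathcal F(u)+s^{-2}L_{N_{t(z)}}w\in\cO(l+1).
\end{equation}
Indeed, the nonlinear terms in $H_z$ have size $\rho^{-3}|w|(|u|+|w|)$, and $D\arctan V$ changes by an element of $\cO(l+2)$.

Fix $0<\eps<\min(1,1/16q_0)$ such that no number in $\mathbb N-\eps$ is indicial. By (F2) and a partition of unity in $t$, $L_{N_t}$ has right inverses depending smoothly on $t$ at each weight $l+2-\eps$, $l=0,1,\dots$. Suppose $\mathcal F(w_0+\dots+w_{l-1})\in\cO(l-\eps)$, as is true for $l=0$. Cut it off, apply the right inverse and multiply by $s^2$. This gives $w_l\in\cO(l+2-\eps)$, and by \eqref{newton} the new error is in $\cO(l+1-\eps)$. Before going on, cut $w_l$ off at so high a power of $|z|$ that its derivatives of order at most $l+2$, in the sense above, are bounded by $2^{-l}s\rho^{l+1}$. Then $u=\sum w_l\in\cO(2-\eps)$ and $\mathcal F(u)\in\cO(\infty)$.

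Where $2z^4\le|x|\le3z^4$, the result is a graph over $\bC\times\R$ of a function which vanishes to infinite order as $z\to0$. Cut it off there and continue by $\bC\times\R$. This defines $\Sigma_\tau$. Since $V\in\cO(0)$, at points near the origin $\Sigma_\tau$ is smoothly close, at scale $|x|$, to the cylinder $sN_{t(z)}\times\R$. So it has a tubular neighborhood of width $c|x|$, with signed distance $d$. Its Euclidean mean curvature $H$ is supported in $\{|x|\le3z^4\}$, and each derivative of $H$ is $O(|x|^l)$ for every $l$. Let $\phi$ be $-Hd$, cut off within the tubular neighborhood. Then $\phi$ is smooth, also at $0$, and $\Sigma_\tau$ is minimal for $g_\tau=e^{2\phi/m}g_{\rm Eucl}$.

Property (a) holds because $u(\cdot,z)$ depends only on the germ of $t$ at $z$, and the estimates are uniform. If $\tau_j=1$ and we rescale by $1/s$ at $z=\frac32 2^{-j}$, the hypersurfaces converge as $j\to\infty$ to $N_1\times\R$, which is not minimizing. This gives (d).

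\emph{Proof of} (b). The slices differ from $sN_{t(z)}$ by relative $C^2$ errors at most $e=C|z|^{-q}s\rho^{1-\eps}$. The terms $V^2$ and $\rho^2|\nabla V|^2$ obey the same bound, and $DV$ and $\nabla^2\phi$ are small. Let $Q_z$ be the quadratic form of $sN_{t(z)}$. It equals $\int|\nabla v-v\nabla\log w|^2$ for a positive Jacobi field $w$, and $|\nabla\log w|\le C/\rho$ by Harnack's inequality. Hence $\int e|\nabla v|^2\le2(\sup e)Q_z(v)+C\int e\rho^{-2}v^2$. After enlarging the constant in $e$ and shrinking $B$, we obtain
\[
Q(v)\ge\int\Big[\tfrac12Q_z(v)+\int_{\rm slice}\big(\tfrac12|Dv|^2-(1+e\rho^{-2})v^2\big)\Big]dz ,
\]
with $e\le s^{1/2}$ and $e\rho^{-2}\le s^{-2\eps}$. By \eqref{hardy}, $\frac14Q_z$ absorbs the term with $e$, except for $z$ in the set $P=\{\mu(t(z))\le Cs^{1/2}\}$. Let $I=\pm[r,2r]$ be a dyadic interval. By the choice of $\psi$, $|P\cap I|\le Cr\,s(2r)^{1/4q_0}$. Since $s\ge s(2r)^2$ on $I$, it follows that $\int_{P\cap I}s^{-2\eps}\le Cr$.

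The orthogonal trajectories over $I$ preserve the area element of the slices up to a factor near $1$. Along each of them the distance to the origin is comparable to a constant $r'\ge r$. As $t(z)=0$ on at least half of $I$, on each trajectory
\[
\frac r{r'^2}\sup_Iv^2\le C\int_I|Dv|^2+C\int_{I\cap\{t=0\}}\frac{v^2}{|x|^2}.
\]
After integration over the trajectories, the right side is controlled by the positive terms above, because $\mu(0)>0$. The remaining negative terms are at most $Cr\sup_Iv^2$ on each trajectory, and are absorbed when $B$ is small. The left side also controls $\int_Iv^2/r'^2$. Summing over $I$ gives (b).

\emph{Proof of} (c). Otherwise there are minimizers $F_i\ne E_0$ with the boundary values of $E_0$ in balls shrinking to $0$. Suppose $|F_i\setminus E_0|>0$; the other case is the same with the sides exchanged. Outside $\overline{E_0}$, the set $\overline{F_i\cup E_0}$ satisfies the \emph{barrier principle}: no smooth hypersurface with positive mean curvature touches it from outside, since cutting along a nearby one would save area. This property passes to Hausdorff limits and to closures of unions. By Hopf's argument, as in \cite{SW}, it implies that a smooth minimal hypersurface touching from outside lies locally in the set.

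Let $\tilde\rho=|x|+s(z)$, with $s(0)=0$, and let $p_i=(x_i,z_i)$ maximize $\tilde\rho^{-\gamma_0}\dist(\cdot,\Sigma_0)$ on $\overline{F_i\setminus E_0}$. Rescale by $1/\tilde\rho(p_i)$ about $(0,z_i)$. Along a subsequence $\Sigma_0$ converges to $N\times\R$, where $N=\partial E$ is $\lambda N_0$ for some $0<\lambda\le1$, or else $N=\bC$ and $\lambda=0$. The rescaled distance $h_i$ from $p_i$ to $\Sigma_0$ tends to some $h\ge0$. All points of $F_i\setminus E_0$ lie within $h_i(R+\lambda+o(1))^{\gamma_0}$ of $\Sigma_0$.

Suppose $h=0$. Divide the height of $\overline{F_i\cup E_0}$ over $\Sigma_0$ by $h_i$, take the upper relaxed limit, and then the upper semicontinuous envelope of the supremum over $z$. We get a nonzero function $0\le v\le(R+\lambda)^{\gamma_0}$ on the regular part of $N$. By the barrier principle, $Lv\ge0$ in the viscosity sense where $v>0$. Let $w$ be the positive Jacobi field $|x\cdot\nu|$ if $\lambda>0$, and $(R^{\gamma_1}+R^{\gamma_1^-})\phi_1$ if $\lambda=0$. Then $v/w$ tends to $0$ at the ends, and so has a positive maximum. This contradicts the strong maximum principle.

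Suppose $h>0$. Let $K\subset\R^m$ be the closure of the projection of a limit of $\overline{F_i\cup E_0}$. It lies within $h(R+\lambda)^{\gamma_0}$ of $E$, but not in $\overline E$, and it satisfies the barrier principle outside $\overline E$. The leaves separate at the rate $R^{\gamma_1}\gg R^{\gamma_0}$. So $\ell$ attains its maximum over $K$ on a compact set disjoint from $\overline E$. This set cannot contain a regular point of a level set of $\ell$, so it is $\{0\}$. Take a small closed ball about $0$ which misses $\overline E$. On the part of $K$ in its boundary, $\ell<0$. As in \cite{I2}, translate $\ell$ slightly so that it becomes positive at $0$. It then has a positive interior maximum on $K$ in this ball. The smooth leaf through that point remains in $K$ until it reaches the boundary of the ball, a contradiction.
\end{proof}

\begin{theorem}\label{example}
For every sufficiently large $n$ there are a smooth closed Riemannian manifold $M^n$ and a minimal hypersurface $S_0=\partial\Omega$, whose singular set $Z$ consists of two points, such that:
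\begin{itemize}
\item[(i)] $S_0$ minimizes area in a neighborhood of $Z$. Its tangent cones there are $\bC\times\R$, where $\bC$ has smooth link and is strictly stable and strictly minimizing.
\item[(ii)] $Q(v)\ge c\int v^2\dist(\cdot,Z)^{-2}$ for some $c>0$ and all $v\in C_c^\infty(S_0\setminus Z)$.
\item[(iii)] There are regions $\Omega_i\to\Omega$ in $L^1$, with the volume of $\Omega$ and with smaller perimeter, whose boundaries converge to $S_0$ in the Hausdorff distance.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n=m+1$. After shrinking $B$ slightly, extend $E_0$ to a region in a large flat torus whose boundary is smooth away from $0$. Extend $\phi$ so that $\phi=0$ and $\partial_\nu\phi=-H$ on $\Sigma_0$, which is then minimal. Let $\chi\ge0$ be a cutoff function supported in a tubular neighborhood of the regular part, vanishing near $0$, and equal to $1$ on $\Sigma_0$ outside a tiny ball. Adding $\Lambda\chi d^2$ to $\phi$ keeps $\Sigma_0$ minimal. It adds $2\Lambda\int\chi v^2$ to $Q(v)$, and it adds $\Lambda\int\chi u^2+o(1)$ to $J(f_i)/t_i^2$ along a free variation.

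By (c), condition (A) holds. So Proposition \ref{conc} gives a neighborhood $W$ of $0$ with $J(f)\ge-4C_0(\int_{M\setminus W}|f|)^2$ for small $\|f\|$. Hence for suitable $\chi$ and large $\Lambda$, Remark \ref{free} applies to the new metric. Thus $E_0$ is the unique minimizer of perimeter in a closed $L^1$ ball $\mathcal U$ of regions about $E_0$.

We now consider only those $\tau$ with $\tau_j=0$ for $j<j_0$, where $j_0$ is large. By (a), $g_\tau$ and $E_\tau$ are then defined on the whole torus, and $E_\tau$ lies in the ball concentric with $\mathcal U$ of half the radius. By (b) and a partition of unity, every $\Sigma_\tau$ satisfies the inequality in (ii), provided $\Lambda$ was chosen large enough.

Write $P_\tau$ for perimeter in the metric $g_\tau$. We claim that some $E_\tau$ minimizes $P_\tau$ in $\mathcal U$ and yet satisfies
\begin{equation}\label{growth}
P_\tau(F)-P_\tau(E_\tau)\ge c\,|F\triangle E_\tau|^2\quad\text{for all $F$ near $E_\tau$}
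\end{equation}
for no $c>0$. Suppose instead that \eqref{growth} holds, for some $c$, whenever $E_\tau$ minimizes. Call $\tau$ \emph{good} if $E_\tau$ is the unique minimizer. Thus $0$ is good.

Goodness is an open condition on any one coordinate $\tau_j$. To see this, let $\tau^i\to\tau$, with $\tau$ good and only $\tau_j$ varying, and let $F_i\ne E_{\tau^i}$ minimize $P_{\tau^i}$. Then $F_i\to E_\tau$. Pull back by diffeomorphisms tending to the identity, so that $E_{\tau^i}$ becomes $E_\tau$. The metrics then tend smoothly to $g_\tau$ and agree with it outside a compact set not containing $0$. Near that set $\partial F_i$ is a minimal graph over $\Sigma_\tau$, with $C^1$ norm at most $C|F_i\triangle E_\tau|$ by elliptic estimates. Since $\Sigma_\tau$ is minimal in both metrics, Taylor expansion of the difference of the two areas gives $P_\tau(F_i)-P_\tau(E_\tau)\le o(1)|F_i\triangle E_\tau|^2$. This contradicts \eqref{growth}.

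Let $\tau$ be good with finitely many nonzero coordinates, and let $\eps>0$. Take $j$ large and raise $\tau_j$ from $0$ to $1$. By (a) and compactness, all the minimizers stay within $\eps/2$ of the original $E_\tau$. By (d) and openness, there is a first value of $\tau_j$ which is not good. At that value the region is still a minimizer, by continuity, so there is a second minimizer $F$. Stopping slightly earlier, we get a good $\tau'$ with
\[
0<|F\triangle E_{\tau'}|<2\eps,\qquad P_{\tau'}(F)-P_{\tau'}(E_{\tau'})<\eps|F\triangle E_{\tau'}|^2 .
\]
These strict inequalities survive all changes of sufficiently late coordinates. Repeat with $\eps\to0$, using only such coordinates. For the limiting $\tau$, the region $E_\tau$ minimizes and violates \eqref{growth} for every $c$. This contradiction proves the claim.

Fix $\tau$ as in the claim. Then $\Sigma_\tau$ minimizes area near $0$. By Remark \ref{free}, it has a free variation with $u\not\equiv0$ and $J(f_i)\le o(t_i^2)$. Choose a bump function $\chi_0\ge0$ near a regular point, with $\int\chi_0u^2>0$, and subtract a small multiple of $\chi_0d^2$ from $\phi$. Properties (i) and (ii) persist, and now $J(f_i)<0$ for large $i$. So the regions $F_i=\{1_{E_\tau}+f_i\ge1\}$ have less perimeter than $E_\tau$. They converge to it in $L^1$, and their boundaries converge in the Hausdorff distance.

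It remains to fix the volume. Take two copies of the torus, with $E_\tau$ in the first and its complement in the second. Form their connected sum $M$ at small balls away from the closures of these two regions, and let $\Omega$ be the union of the regions. Let $\Omega_i$ consist of $F_i$ in the first copy and its complement in the second. The two changes of volume cancel, and (iii) follows.
\end{proof}

\begin{remark}
By Theorem \ref{main}, this $S_0$ violates (B), although $Q$ is positive. We have not estimated the dimension in which the construction begins to work. We do not know whether there is an example with $n=8$, or one whose tangent cones have smooth links.
\end{remark}

\end{document}
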